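\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hb}{\bar h}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Conformal partial waves in $D>2$ dimensions,\\
poles and residues at every large spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Plan of the paper}
\begin{itemize}
\item What is known about the poles of the partial wave amplitude $g(\chi=[l,\delta])$, and what is added here (Sections 2 and 3).
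\item Harmonic analysis for the collinear subgroup of $SO(D,2)$: projection of the crossing relation on a single spin (Section 4).
\item Positivity constraints, and the return to $SO(D,2)$ (Sections 5 and 6).
\item Consequences for conformal Regge trajectories (Section 7).
\end{itemize}
The second point lets us work without any average over spins. For a scalar field $\phi$ of dimension $d$ we prove that \emph{every} large even spin carries a pole near each twist $2d+2n$. We bound its distance from $2d+2n$ by a power of the spin. When the lowest twist $\tau_0$ is isolated, we also prove the lightcone bootstrap formula for the mean anomalous dimension. It follows that the twists in $\phi\times\phi$ always accumulate at or below $2\tau_0$, however large $d$ is.

\section{What happened since the 1970s?}

In the group theoretical approach to conformal field theory \cite{DMPPT}, reviewed by Mack in \cite{Mack}, the operator product expansion (OPE) comes from the poles of $g(\chi)$. Their positions are dimensions of primary fields. Their residues are squared OPE coefficients, up to kinematical factors. Unitarity puts a lower bound on the positions and determines the sign of the residues. The OPE converges \cite{MackOPE,PRER}, and we shall work with it directly.

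In 2012 Fitzpatrick, Kaplan, Poland and Simmons-Duffin \cite{FKPS} and Komargodski and Zhiboedov \cite{KZ} argued that crossing implies much more. There should be families of poles with twist $\delta-l\approx 2d+2n-c_nl^{-\tau_0}$. They computed $c_0$, and Kaviraj, Sen and Sinha treated $n>0$ \cite{KSS}. Systematic expansions followed \cite{Alday,SD}, and then the Lorentzian inversion formula \cite{CH,SSW} with which Mack's review ends. Fitzpatrick, Kaplan, Walters and Wang \cite{FKWW} argued that an exchanged field is accompanied by its own double-twist families. These derivations interchange limits and infinite sums without estimating the remainders.

Proofs came later. Qiao and Rychkov supplied a Tauberian theorem \cite{QR}. Pal, Qiao and Rychkov \cite{PQR} proved that there is a sequence of primaries in $\phi\times\phi$ with $l\to\infty$ and twist tending to $2d$. The closest result to ours is due to van Rees \cite{vR}. He proved that the twist distribution, \emph{summed over all conformal spins below a cutoff}, tends to that of a generalized free field. This yields all the accumulation points $2d+2n$. It makes no statement about an individual spin and gives no rate, and the size of the corrections is left as an open problem in \cite{vR}. Recently Ferragatta and van Rees \cite{FvR} proved the conformal dispersion relation; a proof of the inversion formula is among the further goals of their program.

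Several of our tools have a history. The Abel transform is classical in harmonic analysis on $SL(2,\mathbb R)$, and transforms of this kind were related to the inversion formula in \cite{ABRT}. Our deformation of the path is a local version of the Froissart--Gribov argument of \cite{CH}. Bounding a tail of the OPE by the 4-point function itself is taken from \cite{FKPS,PQR}. Positive functionals with double zeros at the free spectrum are familiar from \cite{CH,Mazac,CMRS}. The new steps are an estimate at fixed spin which is uniform up to the light cone (Proposition \ref{prop:laplace}), and an interpolation argument which turns it into spectral information with an arbitrarily small loss in the exponent (Lemma \ref{lem:moment}).

\section{The 4-point function}

\subsection{Assumptions}
Let $D\ge3$ and $\nu=(D-2)/2$. Let $\phi$ be a hermitean scalar primary of dimension $d>\nu$. For $\chi=[l,\delta]$ write
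$$\tau=\delta-l,\qquad h=\tau/2,\qquad \hb=h+l,$$
and put $k_h(z)=z^h\,{}_2F_1(h,h;2h;z)$. The conformal blocks are normalized by $G_\chi\sim z^hk_{\hb}(\zb)$ as $z\to0$. We assume the usual properties of the reduced 4-point function for $0<z,\zb<1$:
\begin{align}
G(z,\zb)&=1+\sum_\chi p_\chi G_\chi(z,\zb),\qquad p_\chi>0,\label{ope}\\
G(z,\zb)&=\Big(\frac{z\zb}{(1-z)(1-\zb)}\Big)^d\,G(1-z,1-\zb).\label{cross}
\end{align}
The sum converges, the spins are even, and only finitely many $\delta$ lie below any bound. The unitarity bounds hold: $\tau\ge2\nu$ for $l>0$, and $\tau>\nu$ for $l=0$. We assume neither analyticity in spin nor a Regge bound.

We use two known facts about the blocks. They are symmetric in $z,\zb$ and satisfy the Casimir equation \cite{DO}, which is written out in (\ref{casimir}). And by dimensional reduction \cite{Hog}, \cite[App.~A]{PQR},
\begin{equation}\label{dimred}
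G_\chi=\sum_{i\ge0}\sum_{j=0}^{l}w_{ij}\,k_{h+i+j}(z)\,k_{\hb+i-j}(\zb),\qquad w_{ij}\ge0,\quad w_{00}=1 .
\end{equation}

The generalized free field of dimension $d$ satisfies these assumptions. It has one block for each twist $2d+2n$, $n\ge0$, and each even $l$. We call its coefficients $p^{\rm free}_{n,l}$; they are listed in \cite{FK}.

\subsection{The result}
Let $\tau_0$ be the infimum of the twists in (\ref{ope}). Let $\tau_*$ be their lowest accumulation point, that is, the supremum of all $\sigma$ such that only finitely many $\chi$ have $\tau<\sigma$. Then $0<\tau_0\le\tau_*\le2d$, the last inequality by \cite{PQR}.

For given $n\ge 0$ put $\gamma_\chi=\tau-2d-2n$. Let $W_{n,l}$ be the set of all $\chi$ in (\ref{ope}) with spin exactly $l$ and $|\gamma_\chi|<1$. Define
$$\langle\gamma^k\rangle_{n,l}=\frac1{p^{\rm free}_{n,l}}\sum_{\chi\in W_{n,l}}p_\chi\,\gamma_\chi^k .$$

\begin{theorem}\label{main}
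Fix $n\ge0$ and $\eps>0$. As $l\to\infty$ through all even integers,
\begin{align}
\langle 1\rangle_{n,l}&=1+O(l^{-\tau_0})+O(l^{-\tau_*+\eps}),\label{m0}\\
\langle\gamma^2\rangle_{n,l}&=O(l^{-\tau_*+\eps}).\label{m2}
\end{align}
Suppose that $\tau_0<\tau_*$, and let $\tau_1$ be the infimum of the twists larger than $\tau_0$. Then for every $0<\kappa<\min(1,\tau_1-\tau_0)$,
\begin{equation}\label{m1}
\langle\gamma\rangle_{n,l}=-c_n\,l^{-\tau_0}+O(l^{-\tau_0-\kappa}),
\end{equation}
where, with $a=d-\nu$,
\begin{equation}\label{cn}
c_n=\frac{2\,\Gamma(d)^2}{\Gamma(d-\frac{\tau_0}2)^2}\sum_{\chi:\,\tau=\tau_0}p_\chi\frac{\Gamma(2\hb)}{\Gamma(\hb)^2}\;
{}_4F_3\!\left({-n,\ 2a+n-1,\ 1-\hb,\ \hb\atop 1,\ a,\ a};1\right).
\end{equation}
\end{theorem}

The proof fills Sections 4 to 6. Throughout, $\sigma$ is a fixed number with $0<\sigma<\tau_*$, so that $\sigma<2d$. Constants $C,c>0$ may depend on $G$ and on fixed parameters such as $\sigma,n,\eps$. They never depend on $l$.

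\section{Harmonic analysis for the collinear subgroup}

\subsection{Expansion in Legendre functions of the second kind}
Put $x=2/z-1$ and $y=(x-1)/2=(1-z)/z$, and define $\xb,\yb$ in the same way. From now on $G$ is regarded as a function of $x,\xb>1$. By symmetry, (\ref{cross}) reads
\begin{equation}\label{crossx}
G(x,\xb)=(y\yb)^{-d}\,G(\xb',x'),\qquad x'=1+\frac2y=\frac{x+3}{x-1},
\end{equation}
with $\xb'$ defined likewise. We have
\begin{equation}\label{kQ}
k_h(z)=\frac{2\Gamma(2h)}{\Gamma(h)^2}\,Q_{h-1}(x)
=\Big(\frac2x\Big)^h{}_2F_1\big(\tfrac h2,\tfrac{h+1}2;h+\tfrac12;x^{-2}\big).
\end{equation}
Insert the second form for $z$ and the first for $\zb$ into (\ref{dimred}). This gives
\begin{equation}\label{blockexp}
G_\chi=\cN(h,l)\sum_{n,m}c_{n,m}(h,l)\,x^{-h-n}Q_{\hb+m-1}(\xb),\qquad
\cN(h,l)=\frac{2^{h+1}\Gamma(2\hb)}{\Gamma(\hb)^2}.
\end{equation}
Here $|m|\le n$, $n-m$ is even, $\hb+m\ge h$, $c_{n,m}\ge0$ and $c_{0,0}=1$. Summing over $\chi$ and relabelling the terms, we obtain
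\begin{equation}\label{coll}
G=1+\sum_ib_i\,x^{-h_i}Q_{\hb_i-1}(\xb),\qquad b_i\ge0,\quad h_i,\hb_i\ge\tfrac{\tau_0}2 ,
\end{equation}
where the collinear spins $L_i=\hb_i-h_i$ are even integers. Only finitely many terms have $2h_i<\sigma$.

Write $\xb=\cosh s$, so that $\yb=\sinh^2(s/2)$. For $\hb>0$ the function $Q_{\hb-1}(\cosh s)$ is a positive multiple of $e^{-\hb s}{}_2F_1(\frac12,\hb;\hb+\frac12;e^{-2s})$. Hence
\begin{equation}\label{Qbound}
|Q_{\hb-1}(\cosh s)|\le Q_{\hb-1}(\cosh\re s)\qquad(\re s>0).
\end{equation}
So (\ref{coll}) continues $G$ holomorphically in $(\log x,s)$ to $|x|>1$, $\re s>0$, with $|G|\le G(|x|,\cosh\re s)$. For real arguments $G$ decreases in both $x$ and $\xb$.

\subsection{Split of the crossed channel}
Insert (\ref{coll}) on the right of (\ref{crossx}) and split $G=G_{\rm low}+R$. The part $G_{\rm low}$ consists of the identity and the terms with $2h_i<\sigma$. We call these the \emph{low terms}. Each has the form $K(x)e_h(s)$, where
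\begin{equation}\label{low}
e_h(s)=\yb^{\,h-d}(1+\yb/2)^{-h},\qquad K(x)=2^{-h}b\,y^{-d}Q_{\hb-1}(1+2/y).
\end{equation}
For the identity, $h=0$ and $K=y^{-d}$. Recall that
\begin{equation}\label{Qlog}
Q_{\hb-1}(1+2w)=-\tfrac12\,{}_2F_1(1-\hb,\hb;1;-w)\log w+(\text{holomorphic in }|w|<1).
\end{equation}
Therefore
\begin{equation}\label{UV}
K(x)=\sum_{n\ge0}x^{-d-n}\big(U_n+V_n\log\tfrac1x\big),\qquad |U_n|+|V_n|\le C\,4^n .
\end{equation}

We need $R$ on a domain which reaches past the cut $\re s=0$. Let $x_0\ge8$ be large, and put
\begin{align*}
\cS&=\{x:\ |x|>x_0,\ |\arg x|<\tfrac{2\pi}3\},\\
\cD&=\{s\ne0:\ |\im s|\le\tfrac\pi2,\ |\arg s|\le\tfrac{3\pi}4\},\\
\cD'&=\{s\ne0:\ |\im s|<\tfrac\pi2+\tfrac1{20},\ |\arg s|<\tfrac{3\pi}4+\tfrac1{20}\}.
\end{align*}
Translations to the right map $\cD$ and $\cD'$ into themselves. The domain $\cD'$ is simply connected, and $\cosh s\ne1,-3$ on it. Powers of $\yb$ and $\xb'$ are defined there by continuation from $s>0$.

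\begin{lemma}\label{lem:R}
$G$ and $R$ extend holomorphically to $(x,s)\in\cS\times\cD'$, and $|R|\le C\max(1,|s|^{\sigma-2d})$ uniformly in $x\in\cS$.
\end{lemma}

\begin{proof}
For $\re s>1$ we have $|G|\le G(x_0,\cosh1)$, and the low terms are bounded by inspection.

Now let $s\in\cD'$ and $\re s<2$. Then $|\re s|<2$, $|\xb|<4$ and $\re\xb>-\frac12$. Thus
$$|\xb'|^2=1+\frac{8(1+\re\xb)}{|\xb-1|^2}\ge\frac{29}{25}=:X_0^2,\qquad \frac1{|\xb'|}\le|\yb| .$$
Write $x'=\cosh\xi$ with $\xi=2\operatorname{arsinh}(y^{-1/2})$. For large $x_0$ we have $|\arg y|<3\pi/4$ and $c|y|^{-1/2}\le\re\xi\le1$. By (\ref{Qbound}) the crossed series converges locally uniformly. It agrees with the direct series at real points, hence wherever $0<\re s<2$. Since all terms of $R$ have $h_i\ge\sigma/2$,
$$|R|\le|y\yb|^{-d}\,\big(X_0/|\xb'|\big)^{\sigma/2}\,G(X_0,\cosh\re\xi).$$
Crossing and monotonicity give $G(X_0,X)\le C(X-1)^{-d}$ for $1<X\le2$. So the last factor is at most $C|y|^d$, and the powers of $y$ cancel. We are left with $|R|\le C|\yb|^{\sigma/2-d}$, and $|\yb|$ is comparable to $|s|^2$ in this region.
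\end{proof}

\subsection{The Abel transform}
For a function $f(s)$ define
\begin{equation}\label{abel}
(\cA f)(t)=-\frac{\sqrt2}{\pi}\sinh t\int_0^\infty\frac{f'(t+r)\,\dd r}{\sqrt{\cosh(t+r)-\cosh t}} .
\end{equation}
This is the classical solution of Abel's integral equation
$$f(s)=\int_s^\infty\frac{(\cA f)(t)\,\dd t}{\sqrt{2\cosh t-2\cosh s}} .$$
The standard integral representation of $Q_{\hb-1}(\cosh s)$ has this form, with numerator $e^{-(\hb-1/2)t}$. Thus
\begin{equation}\label{abelQ}
\cA\big[Q_{\hb-1}(\cosh s)\big]=e^{-(\hb-1/2)t}\quad(\hb>0),\qquad \cA[1]=0 .
\end{equation}
A beta integral in the variable $\cosh(t+r)$ gives, for $\lambda>0$,
\begin{equation}\label{abelpower}
\cA[\yb^{-\lambda}]=\frac{2\,\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(\lambda)}\,\cosh\tfrac t2\,\big(\sinh\tfrac t2\big)^{-2\lambda}.
\end{equation}

\begin{lemma}\label{lem:abel}
Let $f$ be holomorphic on $\cD'$ with $|f(s)|\le M\max(1,|s|^{-q})$, where $q\ge0$. Then $\cA f$ is holomorphic on $\cD'$, and $|\cA f(t)|\le C_qM|t|^{-q}$ for $t\in\cD$, $|t|\le3$.
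\end{lemma}

\begin{proof}
The radicand in (\ref{abel}) equals $2\sinh(r/2)\sinh(t+r/2)$. It has no zero for $t\in\cD'$, $r>0$. The integral converges locally uniformly, so it is holomorphic.

On $\cD$, Cauchy's estimate gives $|f'(s)|\le CM\max(1,|s|^{-q-1})$. For $t\in\cD$ both $|t+r|$ and $|t+r/2|$ are at least $c(|t|+r)$. Also $|\sinh w|\ge2|w|/\pi$ for $|\im w|\le\pi/2$, and $\sinh(r/2)\ge c\,r\,e^{r/4}$. Hence
$$|\cA f(t)|\le CM|t|\int_0^\infty\frac{1+(|t|+r)^{-q-1}}{\sqrt{r(|t|+r)}}\,e^{-r/8}\,\dd r
\le CM\Big(|t|\log\frac4{|t|}+|t|^{-q}\Big).$$
The first term in the bracket is bounded for $|t|\le3$.
\end{proof}

\subsection{Projection on one spin and deformation of the path}
For even $l>2$ define the positive measure
$$\rho_l=l^{1-2d}\sum_{i:\,L_i=l}b_i\,\delta_{h_i},$$
where $\delta_h$ is the unit mass at $h$. Let $\mathcal C_l$ be the following path in $\cD$. It runs from $-\frac\pi2-\frac{i\pi}2$ along the ray $\arg t=-\frac{3\pi}4$ to the circle $|t|=1/l$. It follows that circle counterclockwise to the ray $\arg t=\frac{3\pi}4$, and runs out along this ray to $-\frac\pi2+\frac{i\pi}2$. Rescaling $t$ shows that for every real $q$
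\begin{equation}\label{scale}
\int_{\mathcal C_l}|e^{lt}|\,|t|^{-q}\,|\dd t|\le C_q\,l^{q-1}.
\end{equation}
Define
\begin{equation}\label{alphabeta}
\begin{pmatrix}\alpha_n(l)\\ \beta_n(l)\end{pmatrix}
=\sum_{\text{low terms}}\frac{l^{1-2d}}{i\pi}\int_{\mathcal C_l}e^{(l+d+n-1/2)t}
\begin{pmatrix}U_n+V_nt\\ V_n\end{pmatrix}\cA e_h(t)\,\dd t .
\end{equation}

\begin{proposition}\label{prop:laplace}
Let $u_0=1/(ex_0)$. Uniformly in the sector $0<|u|<u_0$, $|\arg u|<\pi/6$,
\begin{equation}\label{laplace}
\int u^h\,\dd\rho_l(h)=\sum_{n\ge0}\big(\alpha_n(l)+\beta_n(l)\log u\big)u^{d+n}+O(l^{-\sigma}).
\end{equation}
Moreover $|\alpha_n|+|\beta_n|\le C(4e)^n$, with $C$ independent of $n$ and $l$. For fixed $n$, a low term of weight $h$ contributes to $(\alpha_n,\beta_n)$ the amount
\begin{equation}\label{lead}
l^{-2h}\Big[\frac{8\,(U_n,V_n)}{\Gamma(d-h)^2}+O\big(l^{-\min(1,\,2d-2h)}\big)\Big].
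\end{equation}
\end{proposition}

\begin{proof}
Apply $\cA$ to $G$ at fixed $x$, and afterwards tie $x$ to $t$:
$$F(u,t)=e^{-t/2}\,(\cA G)(x,t)\big|_{x=e^{-t}/u}.$$
For $u$ in the sector and $t\in\cD$ with $\re t\le1$, we have $x\in\cS$. By Lemmas \ref{lem:R} and \ref{lem:abel}, $F$ is holomorphic near all these points.

For $\re t>0$ the series (\ref{coll}) and its $s$-derivative converge uniformly on the path of integration in (\ref{abel}), by (\ref{Qbound}) and Cauchy's estimate. So (\ref{abelQ}) applies term by term:
$$F(u,t)=\sum_ib_i\,u^{h_i}e^{-L_it}.$$
This series has positive terms at real points and therefore converges absolutely. The non-integer part of $\hb_i$ has dropped out of the dependence on $t$. Since all $L_i$ are even,
\begin{equation}\label{fourier}
\int u^h\,\dd\rho_l=\frac{l^{1-2d}}{i\pi}\int_{1/2-i\pi/2}^{1/2+i\pi/2}e^{lt}F(u,t)\,\dd t .
\end{equation}
On the line $\im t=-\pi/2$ the identity $F(u,t+i\pi)=F(u,t)$ holds for $0<\re t<1$. By analyticity it holds down to $\re t=-\pi/2$. We may thus replace the path in (\ref{fourier}) by $\mathcal C_l$, because the two horizontal connecting segments cancel.

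On $\mathcal C_l$ we insert $G=G_{\rm low}+R$. The two lemmas give $|\cA R|\le C|t|^{\sigma-2d}$, uniformly in $x$. By (\ref{scale}), $R$ contributes $O(l^{-\sigma})$, uniformly in $u$. In the low terms we substitute $1/x=ue^t$ into (\ref{UV}). This produces the series in (\ref{laplace}) with the coefficients (\ref{alphabeta}).

For a low term put $\lambda=d-h>0$. Lemma \ref{lem:abel} gives $|\cA e_h|\le C|t|^{-2\lambda}$. As $\re t\le1$ on $\mathcal C_l$, the bound $C(4e)^n$ follows from (\ref{scale}). The difference $e_h-\yb^{-\lambda}$ satisfies the hypothesis of Lemma \ref{lem:abel} with $q=\max(2\lambda-1,0)$. So by (\ref{abelpower}), on $\mathcal C_l$,
$$e^{(d+n-1/2)t}\cA e_h(t)=\frac{2\,\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(\lambda)}\,(t/2)^{-2\lambda}+O(|t|^{-q}).$$
In the first term we prolong the rays to infinity, with an exponentially small error. Hankel's formula $\frac1{i\pi}\int e^{lt}t^{-2\lambda}\dd t=2l^{2\lambda-1}/\Gamma(2\lambda)$ and the duplication formula then give $8l^{2\lambda-1}/\Gamma(\lambda)^2$. The second term and the term $V_nt$ are estimated by (\ref{scale}). This proves (\ref{lead}).
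\end{proof}

\section{Positivity constraints}

The left side of (\ref{laplace}) is a Laplace transform, and inverting it is unstable in general. Positivity removes the instability. Let $\cT_H$ be the space of $C^2$ functions on $[0,\infty)$ which vanish on $[H,\infty)$, and let $\|f\|$ be the $C^2$ norm.

\begin{lemma}\label{lem:moment}
For all $H,\eps>0$, all large even $l$ and all $f\in\cT_H$,
$$\Big|\int f\,\dd\rho_l-\sum_n\big(\alpha_n(l)f(d+n)+\beta_n(l)f'(d+n)\big)\Big|\le C\,l^{-\sigma+\eps}\|f\| .$$
\end{lemma}

\begin{proof}
Fix an integer $N>H$. Let $\Lambda(f)$ be the sum in the statement, restricted to $n<N$. For $f\in\cT_H$ it is the full sum. We shall evaluate at
$$u=l^{-\sigma/N}.$$
Let $P$ be a polynomial of degree at most $2N$, and let $|P|$ be the largest modulus of its coefficients. Apply $P(u\partial_u)$ to (\ref{laplace}). For large $l$ the sector contains the disc of radius $\frac12$ in the variable $\log u$ about our point. By Cauchy's estimate the remainder is then $O(|P|\,l^{-\sigma})$. The terms with $n\ge N$ add up to $O(|P|\,u^{d+N}|\log u|)$, which is also $O(|P|\,l^{-\sigma})$. Thus
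\begin{equation}\label{poly}
\Big|\int P(h)u^h\,\dd\rho_l-\Lambda(Pu^h)\Big|\le C|P|\,l^{-\sigma}.
\end{equation}
The polynomial $\Pi(h)=\prod_{n=0}^{N-1}(h-d-n)^2$ is nonnegative and satisfies $\Lambda(\Pi u^h)=0$. So
\begin{equation}\label{doublezero}
\int\Pi(h)u^h\,\dd\rho_l\le C\,l^{-\sigma}.
\end{equation}

Given $f\in\cT_H$, the function $fu^{-h}$ has $C^2$ norm at most $CM$, where $M=u^{-H}|\log u|^2\|f\|$. Let $P$ be the polynomial of degree less than $2N$ which has the same values and first derivatives as $fu^{-h}$ at $d,d+1,\dots,d+N-1$. The nodes are fixed, so $|P|\le CM$. Furthermore
$$|f(h)u^{-h}-P(h)|\le CM\,\Pi(h)\qquad\text{for all }h\ge0 .$$
Near the nodes this is Taylor's theorem. Away from them it follows from $\Pi(h)\ge c(1+h)^{2N}$.

Since $\rho_l$ is positive, (\ref{doublezero}) now gives $\int|f-Pu^h|\,\dd\rho_l\le CMl^{-\sigma}$. By construction $\Lambda(Pu^h)=\Lambda(f)$. With (\ref{poly}) we obtain
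$$\Big|\int f\,\dd\rho_l-\Lambda(f)\Big|\le CMl^{-\sigma}\le C\,l^{-\sigma+\sigma H/N}(\log l)^2\,\|f\| .$$
It remains to choose $N>\sigma H/\eps$.
\end{proof}

\section{Return to representations of $SO(D,2)$}

\subsection{Conformal blocks of large spin}
The measure $\rho_l$ counts descendants as well as primaries. To remove them we need control of the coefficients in (\ref{blockexp}). The limit (\ref{Phi}) below is the known large spin form of the block \cite{FKPS}. We derive it because we also need smoothness in $h$.

\begin{lemma}\label{lem:block}
Fix $n,m$ and $H>\nu$. There is an $l_0$ such that $c_{n,m}(h,l)$, for $\nu\le h\le H$ and $l\ge l_0$, is the restriction of a smooth function of $(h,1/l)\in[\nu-\frac14,H]\times[0,1/l_0]$. As a formal series in $1/x$,
\begin{equation}\label{Phi}
\Phi_h(x):=\sum_{n,m}c_{n,m}(h,\infty)\,x^{-h-n}=2^{-h}y^{-\nu}k_{h-\nu}(z)\qquad(h>\nu).
\end{equation}
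\end{lemma}

\begin{proof}
With $\mathcal L_x=\partial_x(x^2-1)\partial_x$, the Casimir equation is
\begin{multline}\label{casimir}
\Big[\mathcal L_x+\mathcal L_{\xb}+2\nu\,\frac{(x^2-1)\partial_x-(\xb^2-1)\partial_{\xb}}{x-\xb}\Big]G_\chi\\
=\big[\hb(\hb-1)+h(h-2\nu-1)\big]G_\chi .
\end{multline}
Put $\Psi=(x-\xb)^\nu G_\chi/\cN$ for $x>\xb$, and $\hat h=h-\nu$. The equation becomes
$$\Big[\mathcal L_x+\mathcal L_{\xb}-2\nu(\nu-1)\frac{x\xb-1}{(x-\xb)^2}\Big]\Psi=\big[\hb(\hb-1)+\hat h(\hat h-1)\big]\Psi ,$$
where
$$\frac{x\xb-1}{(x-\xb)^2}=\sum_{k\ge1}v_k(\xb)\,x^{-k},\qquad v_k(\xb)=k\xb^k-(k-1)\xb^{k-2}.$$
Multiplication by $\xb$ acts through $(2j-1)\xb Q_{j-1}=jQ_j+(j-1)Q_{j-2}$. For $j=\hb+m$ the coefficients of this action are smooth in $(h,1/l)$. At $1/l=0$ the action is $\frac12(S+S^{-1})$, where $S$ shifts $m$ by one.

Up to any fixed order in $1/x$, and for large $l$, we can therefore write $\Psi=\sum\psi_{n,m}x^{-\hat h-n}Q_{\hb+m-1}(\xb)$. Again $|m|\le n$, $n-m$ is even and $\psi_{0,0}=1$. Comparison of coefficients gives
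\begin{multline*}
\big[m(2\hb+m-1)+n(2\hat h+n-1)\big]\psi_{n,m}\\
=(\hat h+n-2)(\hat h+n-1)\psi_{n-2,m}+2\nu(\nu-1)\sum_{k=1}^n(v_k\psi_{n-k})_m .
\end{multline*}
For $m\ne0$ the bracket is $2ml+O(1)$. For $m=0$ and $n>0$ we have $n\ge2$, and the bracket is at least $1$ when $\hat h\ge-\frac14$. By induction on $n$, each $\psi_{n,m}$ is smooth in $(h,1/l)$, and it vanishes at $1/l=0$ unless $m=0$.

At $1/l=0$ the term $(v_k\psi_{n-k})_0$ is thus $\psi_{n-k,0}$ times the mean of $v_k(\cos\theta)$ over a period. This mean is zero by Wallis' recursion. What remains is the recursion for the series in (\ref{kQ}), so that $\sum_n\psi_{n,0}x^{-\hat h-n}=2^{-\hat h}k_{\hat h}(z)$ in the limit.

Multiplication by $x^{-\nu}(1-\xb/x)^{-\nu}$ returns the $c_{n,m}$ and preserves smoothness. At $1/l=0$, summing over $m$ replaces $S$, and hence $\xb$, by $1$. Since $x-1=2y$, we get (\ref{Phi}).
\end{proof}

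\subsection{Removal of the descendants}
The poles at spin $l$ and their residues are recorded by the measure
$$\mu_l=l^{1-2d}\sum_{\chi\text{ of spin }l}p_\chi\,\cN(h,l)\,\delta_h .$$
A primary of spin $l'$ contributes through $c_{k,m}$ to the collinear spin $l'-k+m$. Writing $l'=l+k-m\ge l$, we have
\begin{equation}\label{triangular}
\int f\,\dd\rho_l=\int f\,\dd\mu_l+\sum_{k\ge1}\sum_m\Big(\frac{l'}l\Big)^{2d-1}\int c_{k,m}(h,l')f(h+k)\,\dd\mu_{l'}(h).
\end{equation}
For large $l$ define $A_n(l)$ and $B_n(l)$ recursively by
\begin{equation}\label{AB}
\begin{split}
A_n(l)&=\alpha_n(l)-\sum_{k=1}^n\sum_m\Big(\frac{l'}l\Big)^{2d-1}\big[c_{k,m}A_{n-k}(l')+(\partial_hc_{k,m})B_{n-k}(l')\big],\\
B_n(l)&=\beta_n(l)-\sum_{k=1}^n\sum_m\Big(\frac{l'}l\Big)^{2d-1}c_{k,m}B_{n-k}(l'),
\end{split}
\end{equation}
with $c_{k,m}$ and its derivative evaluated at $(d+n-k,l')$. These numbers depend linearly on the finitely many low terms.

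\begin{proposition}\label{prop:primary}
For all $H,\eps>0$, all large even $l$ and all $f\in\cT_H$,
$$\Big|\int f\,\dd\mu_l-\sum_n\big(A_n(l)f(d+n)+B_n(l)f'(d+n)\big)\Big|\le C\,l^{-\sigma+\eps}\|f\| .$$
\end{proposition}

\begin{proof}
We use induction on integer $H$, the case $H=0$ being trivial. In (\ref{triangular}) only $k<H$ contribute. By the unitarity bound $\mu_{l'}$ is supported in $h\ge\nu$, and the points $d+n$ lie there too. So we may insert a smooth cutoff $\zeta(h)$ which vanishes below $\nu-\frac14$ and equals $1$ above $\nu-\frac18$. By Lemma \ref{lem:block}, the function $\zeta(h)c_{k,m}(h,l')f(h+k)$ belongs to $\cT_{H-k}$ and has norm at most $C\|f\|$. Apply the induction hypothesis to it, and apply Lemma \ref{lem:moment} to the left side of (\ref{triangular}). Collecting the coefficients of $f(d+n)$ and $f'(d+n)$ gives (\ref{AB}).
\end{proof}

Thus finitely many fields in the crossed channel determine the weighted spectrum at each large spin, to every order in $1/l$ below $\tau_*$. Theorem \ref{main} extracts the leading orders.

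\subsection{Proof of Theorem \ref{main}}
We use the expansion (see e.g.\ \cite{SD})
\begin{equation}\label{gff1}
y^{-a}=\sum_{n\ge0}E_n(a)\,k_{a+n}(z),\qquad E_n(a)=\frac{(a)_n^2}{n!\,(2a+n-1)_n}>0\qquad(a>0).
\end{equation}

\paragraph{The identity.}
Let $A_n^{\rm id}$ be the contribution of the identity to $A_n$. It contributes nothing to $B_n$, because its $V_n$ vanish. By (\ref{lead}), (\ref{AB}) and Lemma \ref{lem:block},
\begin{equation}\label{sizes}
A_n=A_n^{\rm id}+O(l^{-\tau_0}),\qquad B_n=O(l^{-\tau_0}),\qquad A_n^{\rm id}=A_n^\infty+O(1/l).
\end{equation}
In the limit $l\to\infty$ the recursion says that $\sum_nA_n^\infty\Phi_{d+n}=8y^{-d}/\Gamma(d)^2$. With $a=d-\nu$, equations (\ref{Phi}) and (\ref{gff1}) give
$$A_n^\infty=2^{d+n+3}E_n(a)/\Gamma(d)^2>0 .$$
For the generalized free field the identity is the only low term, since $\sigma<2d$. Applied to that theory, Proposition \ref{prop:primary} shows that
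\begin{equation}\label{Z}
Z_l:=l^{1-2d}\,p^{\rm free}_{n,l}\,\cN(d+n,l)=A_n^{\rm id}(l)+O(l^{-\sigma+\eps}).
\end{equation}
Put $r_l(h)=\cN(d+n,l)/\cN(h,l)$. Then $r_l(d+n)=1$. By Stirling's formula $r_l$ is bounded in $C^2[0,H]$, uniformly in $l$. By definition,
\begin{equation}\label{conv}
\frac1{p^{\rm free}_{n,l}}\sum_{\chi\text{ of spin }l}p_\chi f(h)=\frac1{Z_l}\int r_lf\,\dd\mu_l .
\end{equation}

\paragraph{Proof of (\ref{m2}).}
Let $f$ be $\sin^2\pi(h-d)$ times a nonnegative smooth cutoff which equals $1$ on $[0,d+n+1]$. It has double zeros at all points $d+j$, so (\ref{conv}) is $O(l^{-\sigma+\eps})$ by Proposition \ref{prop:primary}. On $W_{n,l}$ we have $f\ge4(h-d-n)^2=\gamma^2$, and $f\ge0$ elsewhere. As $\sigma<\tau_*$ and $\eps$ are arbitrary, (\ref{m2}) follows.

\paragraph{Proof of (\ref{m0}).}
Take a smooth $\omega$ with $0\le\omega\le1$, supported in $|h-d-n|<\frac12$ and equal to $1$ for $|h-d-n|\le\frac14$. Inserting $\omega$ into $\langle1\rangle_{n,l}$ or $\langle\gamma\rangle_{n,l}$ changes them by at most $4\langle\gamma^2\rangle_{n,l}$. We apply (\ref{conv}) and Proposition \ref{prop:primary} to $f=\omega$ and to $f=2(h-d-n)\omega$:
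\begin{equation}\label{moments}
\langle1\rangle_{n,l}=\frac{A_n+r_l'(d+n)B_n}{Z_l}+O(l^{-\sigma+\eps}),\qquad
\langle\gamma\rangle_{n,l}=\frac{2B_n}{Z_l}+O(l^{-\sigma+\eps}).
\end{equation}
The first equation, with (\ref{sizes}) and (\ref{Z}), gives (\ref{m0}).

\paragraph{Proof of (\ref{m1}).}
If $\tau_0<\tau_*$, then $\tau_0$ is attained by finitely many $\chi$, and $\tau_0<\tau_1\le\tau_*\le2d$. Choose $\sigma$ and $\eps$ with $\tau_0+\kappa+\eps<\sigma<\min(\tau_1,\tau_0+1)$. Apart from the identity, the low terms are now the leading terms of the blocks of twist $\tau_0$, with $b=p_\chi\cN$.

By (\ref{lead}) and (\ref{AB}), $B_n=l^{-\tau_0}\big(B_n^\infty+O(l^{-\kappa})\big)$. The coefficients $V_n$ are read off from (\ref{low}) and (\ref{Qlog}), and we find
$$\sum_nB_n^\infty\Phi_{d+n}=-\frac{8\,y^{-d}}{\Gamma(d-\frac{\tau_0}2)^2}\sum_{\chi:\,\tau=\tau_0}p_\chi\frac{\Gamma(2\hb)}{\Gamma(\hb)^2}\sum_{j\ge0}\frac{(1-\hb)_j(\hb)_j}{j!^2}\,(-y)^{-j}.$$
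Multiply by $y^\nu$ and expand each $y^{-a-j}$ by (\ref{gff1}). For $j\le n$ the coefficient of $k_{a+n}$ in $y^{-a-j}$ is
$$E_{n-j}(a+j)=E_n(a)\,(-1)^j\,\frac{(-n)_j(2a+n-1)_j}{(a)_j^2},$$
and for $j>n$ it is zero. Hence $2B_n^\infty/A_n^\infty=-c_n$, with $c_n$ as in (\ref{cn}). Since $Z_l=A_n^\infty+O(l^{-\kappa})$, the second equation of (\ref{moments}) gives (\ref{m1}). \qed

\section{Consequences for conformal Regge trajectories}

\subsection{No large even spin is missing}
\begin{corollary}
Fix $n\ge0$ and $\eps>0$. For every sufficiently large even $l$, the product $\phi\times\phi$ contains a primary of spin $l$ with
$$|\tau-2d-2n|\le l^{-\tau_*/2+\eps}.$$
If $\tau_0<\tau_*$, then $c_0>0$, and there is also a primary of spin $l$ with
$$\tau\le2d-c_0\,l^{-\tau_0}+O(l^{-\tau_0-\kappa})<2d .$$
\end{corollary}

\begin{proof}
By (\ref{m0}), $W_{n,l}$ is not empty for large $l$. The minimum of $\gamma^2$ on it is at most $\langle\gamma^2\rangle_{n,l}/\langle1\rangle_{n,l}$. Likewise the minimum of $\gamma$ on $W_{0,l}$ is at most $\langle\gamma\rangle_{0,l}/\langle1\rangle_{0,l}$. For $n=0$ every term of (\ref{cn}) is positive.
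\end{proof}

At spins where $W_{n,l}$ has a single element, (\ref{m0}) and (\ref{m1}) give the residue and the position of that pole. In general only the mean position is determined, since several trajectories can have the same limit.

For comparison, the first order trajectory of $\phi^3$-theory in $6+\epsilon$ dimensions quoted in \cite{Mack} has $\tau-2d=-4\epsilon/[3(l+1)(l+2)]$. There the field of lowest twist is $\phi$ itself, with $\tau_0\approx2$. Equation (\ref{m1}) is the nonperturbative counterpart of this sign and rate of decay.

\subsection{An upper bound on the first accumulation point}
\begin{corollary}
One always has $\tau_*\le2\tau_0$. In particular, if the theory has a stress tensor, then for every $\eps>0$ the product $\phi\times\phi$ contains primaries of unbounded spin with twist below $2(D-2)+\eps$.
\end{corollary}

\begin{proof}
We may assume $\tau_0<\tau_*$, so that $c_0>0$. The Schwarz inequality gives $\langle\gamma\rangle_{0,l}^2\le\langle1\rangle_{0,l}\langle\gamma^2\rangle_{0,l}$. By Theorem \ref{main}, $l^{-2\tau_0}=O(l^{-\tau_*+\eps})$ for every $\eps>0$. Hence $\tau_*\le2\tau_0$. A stress tensor has twist $D-2$ and occurs in $\phi\times\phi$ by the Ward identity. Infinitely many primaries of bounded twist have unbounded spin, because the spectrum of dimensions is discrete.
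\end{proof}

This improves the bound $\tau_*\le2d$ of \cite{PQR} whenever $\tau_0<d$. With a stress tensor the new bound does not depend on $\phi$ at all.

\subsection{The exponent in (\ref{m2}) is optimal}
Take $\phi=\phi_1\phi_2$, where $\phi_1,\phi_2$ are independent generalized free fields with $\nu<d_1<d_2$ and $2d_1\notin\mathbb Z$. Then $d=d_1+d_2$ and
$$G=1+(G_1-1)+(G_2-1)+(G_1-1)(G_2-1),$$
where $G_1,G_2$ are the 4-point functions of the factors. The four terms come from orthogonal invariant subspaces of the Fock space, so each has a positive block expansion. We have $\tau_0=\tau_*=2d_1$.

Let $j$ be the integer nearest to $n+d_1$. The term $G_2-1$ contains a block of twist $2d_2+2j$ for every even $l$. It belongs to $W_{n,l}$ and has $\gamma=2(j-n-d_1)\ne0$. Apply (\ref{Z}) for the dimensions $d_2$ and $d$. It shows that the coefficient of this block is at least $c\,l^{2d_2-2d}\,p^{\rm free}_{n,l}$. Thus $\langle\gamma^2\rangle_{n,l}\ge c\,l^{-\tau_*}$, and $\tau_*$ in (\ref{m2}) cannot in general be replaced by a larger exponent.

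\subsection{What remains open}
The spin beyond which our statements hold depends on $G$, and we have not estimated it. The path $\mathcal C_l$ stays away from the Regge limit. This is why no Regge bound was needed, but it also means that we have not proved the exact inversion formula, or analyticity of the trajectories in $l$. Unequal or spinning external fields have not been treated.

\end{document}
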